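\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\del}{\partial}
\newcommand{\sca}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Ch}{Ch}
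\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dep}{depth}

\begin{document}

\title[Faithful actions on configuration spaces]{Faithful and unfaithful mapping class group actions on configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{55R80, 57K20, 20C30}

\begin{abstract}
The rational homology of the ordered configuration space $F_n$ of a surface splits into components indexed by the partitions of $n$. For surfaces of genus at least $2$ with one boundary component, and for closed surfaces of genus at least $3$, we determine exactly which collections of components carry a faithful action of the mapping class group, taken modulo the boundary twist. Every nontrivial mapping class acts nontrivially on all but a bounded number of the components of $H_n(F_n)$, with a bound independent of $n$. In particular, configurations of points of two colours already detect the whole group. For the surfaces with boundary we also prove that, for every $n$, the action on the homology of an abelian cover of the configuration space is not faithful.
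\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
Write $F_n(Z)$ for the space of $n$-tuples of distinct points of a space $Z$, and $C_n(Z)=F_n(Z)/\fS_n$. Let $M$ be a compact oriented surface of genus $g$ with one boundary component. Let $\Gamma$ be its mapping class group relative to $\del M$, and let $\Sigma=M/\del M$ be the closed surface of genus $g$. The Dehn twist $T$ around $\del M$ acts trivially on $H_*(F_n(M))$, so we put $\bG(M)=\Gamma/\sca{T}$. We let $\bG(\Sigma)$ be the mapping class group of $\Sigma$. Throughout the paper,
\[
\cS \text{ denotes either $M$ with $g\ge2$, or $\Sigma$ with $g\ge3$.}
\]
Coefficients are rational unless stated otherwise.

For a partition $\lambda$ of $n$, let $S^\lambda$ be the corresponding irreducible representation of $\fS_n$. The group $\bG(\cS)$ acts on the \emph{$\lambda$-component}
\[
H_i(F_n(\cS))_\lambda=\Hom_{\fS_n}\big(S^\lambda,H_i(F_n(\cS))\big),
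\]
which is the homology of the braid group of $\cS$ with coefficients in $S^\lambda$. Bianchi, Miller and Wilson \cite{BMW} asked for the kernel of the action on $H_i(F_n(M))$, and proved that it contains the $i$th Johnson subgroup. So no single $n$ gives a faithful action. Dupont and Hain \cite{DH} recently proved that all $n$ together do. This leaves the question of where in the homology the mapping class group is seen.

\begin{question}\label{q:main}
For which sets $\Lambda$ of partitions does $\bG(\cS)$ act faithfully on $\bigoplus_{\lambda\in\Lambda}H_*(F_{|\lambda|}(\cS))_\lambda$?
\end{question}

We give a complete answer. Let $\lambda'$ be the conjugate partition, and define
\[
\dep(\lambda)=|\lambda|-\max(\lambda_1,\lambda'_1).
\]
This is the number of boxes that must be removed from $\lambda$ to leave a single row or a single column.

\begin{thm}\label{thm:main}
Let $\cS$ be as above.
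\begin{enumerate}
\item For every nontrivial $\phi\in\bG(\cS)$ there is an integer $k$ such that $\phi$ acts nontrivially on $H_n(F_n(\cS))_\lambda$ for every $n$ and every partition $\lambda$ of $n$ with $\dep(\lambda)\ge k$.
\item For every $k$ there is a non-solvable normal subgroup of $\bG(\cS)$ that acts trivially on $H_i(F_n(\cS))_\lambda$ for all $i$, all $n$, and all $\lambda$ with $\dep(\lambda)\le k$.
\end{enumerate}
Hence the action in Question~\ref{q:main} is faithful if and only if the depth is unbounded on $\Lambda$.
\end{thm}

The number of partitions of $n$ of depth less than $k$ is bounded independently of $n$. So by (1), a given nontrivial mapping class is invisible in only boundedly many components of $H_n(F_n(\cS))$. Part (2) applies to the families $\lambda=(n-|\mu|,\mu)$ that occur in representation stability \cite{Church}. Such a family is never faithful, even after summing over all $n$ and all homological degrees.

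Let $C_{a,b}(\cS)=F_{a+b}(\cS)/(\fS_a\times\fS_b)$ be the space of configurations of $a$ red and $b$ blue points. By Young's rule, its homology is the sum of the components indexed by $(a+b-j,j)$ for $0\le j\le\min(a,b)$. Theorem~\ref{thm:main} therefore has the following consequence.

\begin{cor}\label{cor:colours}
Every nontrivial element of $\bG(\cS)$ acts nontrivially on the group $H_{a+b}(C_{a,b}(\cS))$ once $a$ and $b$ are both large enough. The action on the homology of a family of spaces $C_{a,b}(\cS)$ is faithful if and only if $\min(a,b)$ is unbounded on the family.
\end{cor}

With one colour, the second Johnson subgroup already acts trivially \cite{Stavrou}.

One can also keep $n$ fixed and pass to a covering space, as in the proofs by Bigelow and Krammer that braid groups are linear \cite{Bigelow,Krammer}. There the cover is an abelian cover of the configuration space of two points. Our second theorem shows that in genus at least $2$ no abelian cover works, whatever the number of points.

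Let $\pi=\pi_1(M,p_0)$ with $p_0\in\del M$. We index lower central series by $\gamma_0G=G$ and $\gamma_{i+1}G=[G,\gamma_iG]$. For a $\Gamma$-invariant normal subgroup $R\subset\pi$, let $\cJ_R(i)\subset\Gamma$ be the kernel of the action on $\pi/\gamma_iR$. Then $\cJ(i)=\cJ_\pi(i)$ is the Johnson filtration. We write $\cM(i)=\cJ_{[\pi,\pi]}(i)$ for the \emph{higher-order Magnus subgroups}. A module $L$ over the wreath product $(\pi/R)\wr\fS_n$ defines a local system on $C_n(M)$, and $\cJ_R(0)$ acts on its homology.

\begin{thm}\label{thm:covers}
Let $g\ge2$. For every $R$ and every $\Z[(\pi/R)\wr\fS_n]$-module $L$, the group $\cJ_R(i)$ acts trivially on $H_i(C_n(M);L)$. For every $n\ge1$, the group $\cM(n)$ is not solvable, and it acts trivially on the integral homology of every abelian cover of $F_n(M)$ or $C_n(M)$.
\end{thm}

The case $R=\pi$ of the first statement recovers the homological form of the main theorem of \cite{BMW}. We stress what is not proved here. We do not determine the kernel for a fixed $n$ or a fixed $\lambda$, and we do not decide whether mapping class groups are linear.

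\subsection{Relationship to earlier work}
Moriyama \cite{Moriyama} realised the Johnson filtration as the kernels of the actions on certain relative homology groups of $M^n$. The cell complex of \cite{BMW} expresses the homology of $F_n(M)$ in terms of these groups, and our two triviality results rest on it. Bianchi and Stavrou \cite{BS} showed that $\cJ(n-1)$ acts nontrivially on $H_n(F_n(M))$. Looijenga and Stavrou \cite{LS} showed that the kernel can be larger than conjectured in \cite{BMW}; see also \cite{Stavrou2}. The closest result to Theorem~\ref{thm:main}(1) is the faithfulness theorem of Dupont and Hain \cite{DH}, whose main tool is the Hodge theory of relative completions. For the surfaces $\cS$, our theorem implies theirs, and our proof does not use it.

The algebra of Section~\ref{sec:algebra} is not new. Its classes and relations come from Moriyama and from Looijenga--Stavrou, and are the homological form of Chen's iterated integrals \cite{Chen}. Gadish and Hainaut \cite{GH} studied its analogue for wedges of circles by means of Schur functors. What we add is a way to control the Young diagram of a class moved by a given mapping class.

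The group $\cM(1)$ is the kernel of the Magnus representation of the Torelli group, which is nontrivial by a theorem of Suzuki \cite{Suzuki}. The filtration $\cM(i)$ was introduced, with a different indexing, by McNeill \cite{McNeill}. Unfaithfulness for the abelian cover of $C_2(M)$ was expected; see \cite{Margalit} and the introduction of \cite{DM}. Detcherry and Martel \cite{DM} showed that Bigelow's method cannot succeed for this cover, and left open the construction of elements of the kernel. Theorem~\ref{thm:covers} provides such elements for all $n$.

\subsection{Proof sketch and paper outline}
The groups $H^n(F_n(M))$ form a twisted commutative algebra. To prove Theorem~\ref{thm:main}(1), we replace $\phi$ by an element $\psi$ of its normal closure that fixes this algebra in degrees $1$ and $2$. We map the surface group to a free group, and evaluate on super vector spaces of dimensions $(2|0)$, $(0|2)$ and $(1|1)$. This gives three classes moved by $\psi$, whose diagrams have respectively two rows, two columns, and the shape of a hook. Every diagram of large depth contains one of the three. We then enlarge that diagram at will by multiplying with classes fixed by $\psi$. For part (2), we show that the components of bounded depth see only a nilpotent-by-abelian quotient of $\pi$.

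Section~\ref{sec:prelim} collects background, and Section~\ref{sec:algebra} sets up the algebra. Sections~\ref{sec:deep} and~\ref{sec:shallow} prove the two parts of Theorem~\ref{thm:main}. Section~\ref{sec:covers} proves Theorem~\ref{thm:covers}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Normal subgroups}
We base $\Sigma$ at the image of $\del M$. The group $\bG(M)$ is the mapping class group of $\Sigma$ with this marked point. It acts faithfully on $\pi_1\Sigma$ and contains the inner automorphisms, and $\bG(\Sigma)$ is its quotient by them \cite[Chapters 3, 4 and 8]{FM}.

\begin{lem}\label{lem:normal}
A nontrivial normal subgroup of $\bG(\cS)$ has trivial centraliser. In particular it is not solvable, and it meets every other nontrivial normal subgroup nontrivially.
\end{lem}
\begin{proof}
For $\cS=\Sigma$ the first statement is standard \cite{Ivanov,Long}. Indeed, such a subgroup contains two independent pseudo-Anosov elements, so its centraliser is a finite normal subgroup, and this is trivial for $g\ge3$.

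Let $\cS=M$, and let $K$ be a nontrivial normal subgroup. For $\phi\in K$ and $\gamma\in\pi_1\Sigma$, conjugation by $\phi(\gamma)\gamma^{-1}$ lies in $K$. So $N=K\cap\pi_1\Sigma$ is a nontrivial normal subgroup of $\pi_1\Sigma$, and it has trivial centraliser there. If $\chi$ centralises $K$, then it fixes $N$ pointwise. Hence $\gamma^{-1}\chi(\gamma)$ centralises $N$ for every $\gamma$, and $\chi=1$.

For the last statement, note that the last nontrivial derived subgroup of a solvable group centralises itself, and that normal subgroups with trivial intersection commute.
\end{proof}

\subsection{The filtrations $\cJ_R(i)$}

\begin{lem}\label{lem:central}
For $j\ge1$ we have $[\cJ_R(1),\cJ_R(j)]\subset\cJ_R(j+1)$.
\end{lem}
\begin{proof}
Let $\phi\in\cJ_R(1)$, $\psi\in\cJ_R(j)$ and $\gamma\in\pi$. Write $\phi(\gamma)=c\gamma$ and $\psi(\gamma)=d\gamma$, with $c\in\gamma_1R$ and $d\in\gamma_jR$. An automorphism of $R$ that is trivial on $R/\gamma_aR$ is trivial on $\gamma_bR/\gamma_{a+b}R$. So modulo $\gamma_{j+1}R$ we have $\phi(d)\equiv d$, $\psi(c)\equiv c$ and $cd\equiv dc$. Therefore $\phi\psi(\gamma)\equiv dc\gamma\equiv cd\gamma\equiv\psi\phi(\gamma)$.
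\end{proof}

\begin{prop}\label{prop:magnus}
For every $j$, the image of $\cM(j)$ in $\bG(\cS)$ is a non-solvable normal subgroup.
\end{prop}
\begin{proof}
By Suzuki \cite{Suzuki}, $\cM(1)\neq1$ for $g\ge2$. We have $\cM(1)\subset\cJ(3)$, and $\cJ(3)\cap\sca{T}=1$ by \cite[Subsection 6.3]{BMW}. So $\cM(1)$ has nontrivial image in $\bG(M)$. For $g\ge3$, write $M$ as a boundary connected sum in which one summand has genus $2$. Extension by the identity carries the group $\cM(1)$ of this summand into that of $M$. The mapping class group of the summand injects into $\bG(\Sigma)$ \cite[Theorem 3.18]{FM}. So the image of $\cM(1)$ in $\bG(\cS)$ is nontrivial in both cases.

By Lemma~\ref{lem:normal} this image is not nilpotent. By Lemma~\ref{lem:central} the image of $\cM(j)$ contains a term of its lower central series, so it is nontrivial. It is normal, and Lemma~\ref{lem:normal} applies again.
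\end{proof}

\subsection{Partitions and symmetric sequences}
Depth is invariant under conjugation, and $\dep(\mu)\le\dep(\lambda)$ whenever $\mu\subset\lambda$.

\begin{lem}\label{lem:three}
Let $m\ge3$. If $\dep(\lambda)\ge m^2$, then $\lambda$ contains one of the partitions $(m,m)$, $(2^m)$ and $(m,1^{m-1})$.
\end{lem}
\begin{proof}
If $\lambda_1\ge m$ and $\lambda'_1\ge m$, then $\lambda$ contains the hook. Otherwise we may conjugate and assume that $\lambda'_1<m$. Then $m^2\le|\lambda|-\lambda_1\le(m-2)\lambda_2$, so $\lambda_2\ge m$.
\end{proof}

A \emph{symmetric sequence} $E$ assigns a vector space $E_I$ to each finite set $I$, naturally in bijections. We write $E_n$ when $I=\{1,\dots,n\}$, and call $n$ the degree. The tensor product is given by $(E\otimes E')_I=\bigoplus_{I=P\sqcup P'}E_P\otimes E'_{P'}$, and a commutative algebra for this product is a \emph{twisted commutative algebra}. By the Littlewood--Richardson rule, $S^\lambda$ occurs in $S^\mu\otimes S^\nu$ for some $\nu$ if and only if $\mu\subset\lambda$.

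For a super vector space $V$, put
\[
E(V)=\bigoplus_nE_n\otimes_{\fS_n}V^{\otimes n}=\bigoplus_\lambda E_\lambda\otimes\mathbb S_\lambda(V),
\]
where $\fS_n$ acts on $V^{\otimes n}$ with Koszul signs and $\mathbb S_\lambda$ is the Schur functor. This construction takes twisted commutative algebras to supercommutative algebras. If $V$ has even dimension $a$ and odd dimension $b$, then
\begin{equation}\label{eq:hook}
\mathbb S_\lambda(V)\neq0\quad\text{if and only if}\quad\lambda_{a+1}\le b
\end{equation}
by \cite{BR}. In dimensions $(2|0)$, $(0|2)$ and $(1|1)$, this says respectively that $\lambda$ has at most two rows, has at most two columns, or is a hook.

\subsection{Duality and the cell complex}\label{subsec:cells}
For a based space $Z$ and a finite set $I$, let $\Delta\subset Z^I$ be the subspace where two coordinates agree. Let $A\subset Z^I$ be the subspace where some coordinate is the base point. Let $A'\subset M^I$ be the subspace where some coordinate lies on $\del M$. Poincar\'e--Lefschetz duality gives $\Gamma\times\fS_n$-equivariant isomorphisms
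\begin{equation}\label{eq:duality}
\begin{aligned}
H^i(F_n(M))&\cong H_{2n-i}(M^n,\Delta\cup A')\cong H_{2n-i}(\Sigma^n,\Delta\cup A),\\
H^i(F_n(\Sigma))&\cong H_{2n-i}(\Sigma^n,\Delta).
\end{aligned}
\end{equation}
Since $S^\lambda$ is self-dual, the $\lambda$-components of homology and cohomology are dual to each other and have the same kernel.

Moriyama's group is $\Mor_I=H_{|I|}(M^I,\Delta\cup A)$. Let $X\subset M$ be the standard wedge of $2g$ circles at $p_0$, so that the complement of $X\cup\del M$ is an open $2$-cell $E$. Let $D\subset\overline E$ be a disc adjacent to $\del M$. We use the following results of \cite[Sections 3--5]{BMW}.

\begin{prop}[Bianchi--Miller--Wilson]\label{prop:BMW}
The pair $(M^I,\Delta\cup A')$ has a finite relative cell decomposition, natural in $I$, with these properties.
\begin{enumerate}
\item Each cell is uniquely a product $e\times e'$ for a decomposition $I=P\sqcup P'$. Here $e$ is a cell of configurations in $E$ labelled by $P$, of dimension at most $2|P|$. The factor $e'$ is a component of the space of configurations in $X\setminus\{p_0\}$ labelled by $P'$, and has dimension $|P'|$.
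\item There is a map $\tau\colon M\to M$ that stretches $D$ over $\overline E$ and collapses the rest of $M$ onto $X$. It is homotopic to the identity through maps preserving $p_0$ and $\del M$. Represent a mapping class by a homeomorphism $f$ fixing $\del M\cup D$. Then $\tau f$ preserves $X$ and induces a cellular map, which sends $[e]\times[e']$ to $[e]\times(\tau f)_*[e']$.
\item The cellular chains are therefore $\bigoplus_{I=P\sqcup P'}\Ch^E_P\otimes\Mor_{P'}$, where $\Gamma$ acts trivially on the first factor and in the usual way on the second.
\end{enumerate}
\end{prop}

\section{The Moriyama algebra}\label{sec:algebra}

\subsection{Classes associated with loops}
For a finite based complex $Z$, put
\[
\cA_I(Z)=H_{|I|}(Z^I,\Delta\cup A)\otimes\det(\Q^I).
\]
The cross product makes $\cA(Z)$ a twisted commutative algebra; the determinant line removes the Koszul signs. Based maps induce algebra homomorphisms, which depend only on the based homotopy class. Note that $\cA_n(M)=\Mor_n\otimes\sgn$.

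Let $\gamma\colon[0,1]\to Z$ be a based loop, and let $w=i_1\cdots i_k$ be a word listing the elements of $I$. The map $\gamma^I$ sends the boundary of the simplex $\{t_{i_1}\le\dots\le t_{i_k}\}\subset[0,1]^I$ into $\Delta\cup A$. An orientation of $\mathbb R^I$, together with the corresponding generator of $\det(\Q^I)$, gives a class
\[
\sca{\gamma;w}\in\cA_I(Z).
\]
It does not depend on the orientation, and it depends only on the class of $\gamma$ in $\pi_1Z$. For the empty word it is $1$. Cutting the interval at its midpoint, and triangulating a product of two simplices, we obtain
\begin{align}
\sca{\gamma\gamma';w}&=\sum_{w=uv}\sca{\gamma;u}\sca{\gamma';v},\label{eq:concat}\\
\sca{\gamma;u}\sca{\gamma;v}&=\sum_{w\text{ a shuffle of }u,v}\sca{\gamma;w}.\label{eq:shuffle}
\end{align}
For a nonempty word $w$, we write $\cyc\sca{\gamma;w}$ for the sum of the classes $\sca{\gamma;w'}$ over the $|w|$ cyclic rotations $w'$ of $w$.

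\begin{lem}\label{lem:unitriangular}
If $|w|\le k$, then $\sca{\gamma;w}$ depends only on the class of $\gamma$ modulo $\gamma_k\pi_1Z$.
\end{lem}
\begin{proof}
Let $w=i_1\cdots i_\ell$. To $\gamma$ associate the upper unitriangular matrix whose $(a,b)$ entry is $\sca{\gamma;i_{a+1}\cdots i_b}$, for $0\le a\le b\le\ell$. By \eqref{eq:concat} this is a homomorphism to a nilpotent group of class at most $\ell$.
\end{proof}

If $V$ is a super vector space and $w$ is a word in a homogeneous basis of $V$, we also write $\sca{\gamma;w}$ and $\cyc\sca{\gamma;w}$ for the resulting elements of $\cA(Z)(V)$. Formula \eqref{eq:concat} holds as written. Shuffles and rotations acquire Koszul signs.

\subsection{Wedges of circles}
Let $Y$ be a wedge of $r$ circles, with fundamental group $\FF$ free on $x_1,\dots,x_r$. The complement of $\Delta\cup A$ in $Y^I$ is a disjoint union of open cells of dimension $|I|$. Hence the products $\sca{x_1;w_1}\cdots\sca{x_r;w_r}$ form a basis of $\cA(Y)$, and
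\[
\cA(Y)\cong\Sh^{\otimes r},
\]
where $\Sh$ is the twisted algebra of words under the shuffle product. As $M\simeq X$, this also describes $\cA(M)$.

For an even vector space $V$, the exponential map identifies $\Sh(V)$, naturally in $V$, with the polynomial functions on the completed free Lie algebra on $V^*$ \cite[Chapters 3 and 6]{Reutenauer}. The word $w$ is the function sending $\xi$ to the coefficient of $w$ in $\exp\xi$. So $\cA(Y)$ is a free twisted commutative algebra. Separating the generators by degree, we get
\begin{equation}\label{eq:CB}
\cA(Y)=\cC\otimes\cB.
\end{equation}
Here $\cC$ is the subalgebra generated by the elements of degrees $1$ and $2$, and $\cB$ is free on generators of degree at least $3$. The projection $\cA(Y)\to\cB$ is the quotient by the ideal generated in degrees $1$ and $2$.

\begin{lem}\label{lem:free}
Let $U\subset\cA_m(Y)$ be a subrepresentation that projects injectively to $\cB$. Then multiplication $U\otimes\cC\to\cA(Y)$ is injective.
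\end{lem}
\begin{proof}
Filter both sides by the degree in the tensor factor $\cC$, using \eqref{eq:CB}. The associated graded map is the injection $U\otimes\cC\to\cB\otimes\cC$.
\end{proof}

\subsection{The cohomology of configuration spaces}

\begin{defn}
If $\cS=M$, let $\cZ=\cA(\Sigma)$. If $\cS=\Sigma$, let $\cZ\subset\cA(\Sigma)$ be the image of the groups $H_{|I|}(\Sigma^I,\Delta)\otimes\det(\Q^I)$.
\end{defn}

In both cases $\cZ$ is a $\Gamma$-invariant subalgebra, since the cross product is also defined relative to $\Delta$ alone. By \eqref{eq:duality}, $\cZ_n$ is a quotient of $H^n(F_n(\cS))\otimes\sgn$ as a representation of $\Gamma\times\fS_n$. Thus:
\begin{equation}\label{eq:reduction}
\begin{gathered}
\text{a mapping class that acts nontrivially on $(\cZ_n)_\lambda$}\\
\text{acts nontrivially on $H_n(F_n(\cS))_{\lambda'}$.}
\end{gathered}
\end{equation}
In both cases $\cZ$ contains every $\cyc\sca{\gamma;w}$. Indeed, regard $\gamma$ as a map from the circle. The component of the configuration space of the circle with cyclic order $w$ has a fundamental class relative to $\Delta$. Cutting the circle at the base point divides this component into the simplices indexed by the rotations of $w$.

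The next lemma supplies classes of every shape that are fixed by $\cJ(2)$.

\begin{lem}\label{lem:multipliers}
There is a subalgebra $\cD\subset\cZ$, fixed pointwise by $\cJ(2)$, with the following property. If $r\ge2$ and $p\colon\Sigma\to Y$ is a based map that is surjective on fundamental groups, then $p_*\cD$ lies in $\cC$ and contains a copy of every $S^\nu$.
\end{lem}
\begin{proof}
For $k$ odd and $\gamma\in\pi_1\Sigma$, put
\[
\alpha_k(\gamma)=\sum_{\sigma\in\fS_k}\sgn(\sigma)\sca{\gamma;\sigma(1)\cdots\sigma(k)}.
\]
Let $\cD$ be the subalgebra generated by these classes. A $k$-cycle is even, so $\alpha_k(\gamma)$ is a linear combination of cyclic sums. Hence $\cD\subset\cZ$.

Consider the corresponding element $\alpha_k$ of $\Sh$, and evaluate on an even space $V$. It gives the coordinates of the degree $k$ part of the image of $\exp\xi$ in the exterior algebra on $V^*$. Lie elements of degree at least $3$ vanish in the exterior algebra. If $\xi_1$ and $\xi_2$ denote the images of the first two components of $\xi$, then this degree $k$ part is
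\[
\frac{1}{j!}\,\xi_1\wedge\xi_2^{\,j},\qquad k=2j+1.
\]
So $\alpha_k$ lies in the subalgebra of $\Sh$ generated in degrees $1$ and $2$. This shows that $p_*\cD\subset\cC$. By Lemma~\ref{lem:unitriangular}, it also shows that $\cJ(2)$ fixes $\cD$.

Since $p$ is surjective on fundamental groups, $p_*\cD$ contains all $\alpha_k(x_1)$ and $\alpha_1(x_2)$. Take $\dim V\ge|\nu|$, and let $\xi$ and $\eta$ be the variables attached to $x_1$ and $x_2$. The coordinates of $\xi_1\wedge\xi_2^{\,j}$ and of $\xi_1\wedge\xi_2^{\,j}\wedge\eta_1$ give a nonzero copy of $\bigwedge^\ell V$ in $(p_*\cD)(V)$ for each $1\le\ell\le\dim V$. Choose a highest weight vector in one such copy for each column of $\nu$. As $\cA(Y)(V)$ is a polynomial ring, their product is a nonzero highest weight vector of weight $\nu$. So $S^\nu$ occurs in $p_*\cD$.
\end{proof}

\section{Components of large depth}\label{sec:deep}

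\subsection{Maps to free groups}

\begin{lem}\label{lem:residual}
Let $\psi\in\cJ(1)$ have nontrivial image in $\bG(\cS)$. Then there are an element $\gamma\in\pi_1\Sigma$ and a surjection $p\colon\pi_1\Sigma\to\FF$ onto a free group of rank $r\ge2$, such that $p(\psi\gamma)\neq p(\gamma)$. If $\cS=\Sigma$, we can also arrange that $p(\gamma)=1$.
\end{lem}
\begin{proof}
Orientable surface groups are fully residually free, and so are their free products with $\Z$ \cite{GBaumslag,BBaumslag}. If $\cS=M$, choose $\gamma$ with $\psi\gamma\neq\gamma$. Then choose a homomorphism $p$ to a free group that does not kill $(\psi\gamma)\gamma^{-1}$.

Let $\cS=\Sigma$. The group $\bG(\Sigma)$ has trivial centre and is generated by twists around nonseparating curves. So $\psi$ moves the isotopy class of some unoriented nonseparating curve $c$. Let $\gamma$ represent $c$. Attach a $2$-handle to $\Sigma\times[0,1]$ along $c\times\{0\}$. The resulting compression body has fundamental group
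\[
\pi_1\Sigma/\langle\!\langle\gamma\rangle\!\rangle\cong\pi_1(\Sigma')*\Z,
\]
where $\Sigma'$ is the closed surface of genus $g-1$. Up to isotopy, $c$ is the only nonseparating curve on the outer boundary that bounds a disc in it; see for example \cite{BV}. By Dehn's lemma, $\psi\gamma$ is nontrivial in this group. Choose a homomorphism from this group to a free group in which $\psi\gamma$ survives, and let $p$ be the composite.

In both cases, replace the target of $p$ by the image. It is not abelian, because $(\psi\gamma)\gamma^{-1}$ lies in the commutator subgroup and is not killed by $p$.
\end{proof}

\subsection{Evaluation on three super vector spaces}

\begin{lem}\label{lem:evaluation}
Let $V$ be a super vector space of dimension $(2|0)$, $(0|2)$ or $(1|1)$, with homogeneous basis $a_1,a_2$. There is an algebra homomorphism $\ev\colon\cA(Y)(V)\to\Q$ that vanishes in degrees $1$ and $2$ and has the following properties.
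\begin{enumerate}
\item If $u\neq u'$ in $\FF$, then $\ev\sca{u;w}\neq\ev\sca{u';w}$ for some word $w$.
\item If $u\neq1$ in $\FF$, then $\ev(\cyc\sca{u;w})\neq0$ for some nonempty word $w$.
\end{enumerate}
\end{lem}
\begin{proof}
Call an algebra homomorphism $\chi\colon\Sh(V)\to\Q$ a \emph{character}, and identify it with the series $\sum_w\chi(w)w\in\Q\langle\!\langle a_1,a_2\rangle\!\rangle$. Characters vanish on odd elements. They form a group under multiplication of series, because deconcatenation makes $\Sh(V)$ a Hopf superalgebra.

Put $y_j=a_j$ if $a_j$ is even, and $y_j=a_j^2$ if $a_j$ is odd. Then $\exp y_j$ is a character. Indeed, the shuffle product of the words $y_j^s$ and $y_j^t$ is $\binom{s+t}{s}y_j^{s+t}$, and the signed shuffle product of two odd powers of an odd letter is zero. Distinct words in $y_1,y_2$ give distinct words in $a_1,a_2$. So, by the theorem of Magnus, $\exp y_1$ and $\exp y_2$ freely generate a free group $G$ of characters. The subgroup $\gamma_2G$ is free of infinite rank, so we may choose an embedding $\iota\colon\FF\to\gamma_2G$.

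Define $\ev$ on $\cA(Y)(V)=\Sh(V)^{\otimes r}$ to be $\iota(x_j)$ on the $j$th factor. By \eqref{eq:concat}, $\ev\sca{u;w}$ is the coefficient of $w$ in $\iota(u)$ for every $u\in\FF$. The series $\iota(x_j)$ have no terms of degree $1$ or $2$, so $\ev$ vanishes in those degrees. Property (1) is the injectivity of $\iota$.

For (2), write $\iota(u)=\exp\xi$, where $\xi$ is a nonzero Lie series in $y_1,y_2$. Let $\xi_d$ be its lowest component, with degrees counted in the letters $y_j$; then $d\ge3$. Choose a word $v$ in $y_1,y_2$ that occurs in $\xi_d$. It involves both letters. Let $w$ be the word $vv$, written in the letters $a_j$.

Consider a rotation of $w$ that cuts through a block $y_j=a_j^2$. It begins with an odd number of letters $a_j$ followed by the other letter. So it is not a word in $y_1,y_2$, and it does not occur in $\iota(u)$. Every other rotation moves a subword of even parity, and has Koszul sign $+1$. Hence $\ev(\cyc\sca{u;w})$ is the sum of the coefficients in $\exp\xi$ of the $2d$ rotations of $vv$ as a word in $y_1,y_2$.

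The component of $\exp\xi$ of degree $2d$ is $\xi_{2d}+\frac12\xi_d^2$. The first summand is a sum of commutators, so it contributes $0$. Each rotation of $vv$ has the form $v'v'$ with $v'$ a rotation of $v$. Its coefficient in $\xi_d^2$ is the square of the coefficient of $v'$ in $\xi_d$. The total is therefore positive.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(1)}
Let $K\subset\bG(\cS)$ be the normal closure of $\phi$. By Lemma~\ref{lem:normal}, its intersection with the image of $\cJ(1)$ is not abelian. Lift two non-commuting elements of this intersection to $\cJ(1)$, and let $\psi$ be the commutator of the lifts. By Lemma~\ref{lem:central}, $\psi\in\cJ(2)$, and its image is a nontrivial element of $K$. If $\phi$ acts trivially on a component, then so does $\psi$. It is therefore enough to treat $\psi$.

Choose $\gamma$ and $p$ as in Lemma~\ref{lem:residual}, and realise $p$ by a based map $\Sigma\to Y$. Consider the map of symmetric sequences
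\[
\theta=p_*\circ(\psi_*-1)\colon\cZ\longrightarrow\cA(Y),
\]
and let $\bar\theta\colon\cZ\to\cB$ be its composite with the projection to $\cB$.

Let $V$ be one of the three spaces in Lemma~\ref{lem:evaluation}. If $\cS=M$, we have
\[
\theta\sca{\gamma;w}=\sca{p\psi\gamma;w}-\sca{p\gamma;w}.
\]
If $\cS=\Sigma$, then $p\gamma=1$, and we have
\[
\theta(\cyc\sca{\gamma;w})=\cyc\sca{p\psi\gamma;w}.
\]
In both cases, Lemma~\ref{lem:evaluation} shows that $\ev\circ\,\theta$ is nonzero on $\cZ(V)$. As $\ev$ vanishes in degrees $1$ and $2$, it factors through $\cB(V)$. So $\bar\theta$ is injective on some irreducible subrepresentation $U\cong S^\mu$ of $\cZ$ with $\mathbb S_\mu(V)\neq0$.

Applying this to the three spaces $V$, and using \eqref{eq:hook}, we obtain three such subrepresentations. Their partitions have at most two rows, have at most two columns, and form a hook, respectively. Let $m\ge3$ be an upper bound for the sizes of these partitions, and put $k=m^2$.

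Now let $\lambda$ be any partition of depth at least $k$. By Lemma~\ref{lem:three}, it contains one of the three partitions, say $\mu$, with subrepresentation $U$. The maps $\psi_*$ and $p_*$ are algebra homomorphisms, and $\psi_*$ fixes $\cD$. Hence
\[
\theta(U\cdot\cD)=\theta(U)\cdot p_*\cD\cong S^\mu\otimes p_*\cD,
\]
where the isomorphism is given by Lemma~\ref{lem:free}. By Lemma~\ref{lem:multipliers}, $p_*\cD$ contains every $S^\nu$. Since $\mu\subset\lambda$, the right hand side contains $S^\lambda$. So $\theta$ is nonzero on the $\lambda$-isotypic part of $\cZ$, and $\psi$ acts nontrivially there. By \eqref{eq:reduction}, $\psi$ acts nontrivially on $H_n(F_n(\cS))_{\lambda'}$, where $n=|\lambda|$. Depth is invariant under conjugation, so this completes the proof. \qed

\section{Components of bounded depth}\label{sec:shallow}

\subsection{Moriyama's groups}

\begin{prop}\label{prop:shallow}
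If $\mu$ is a partition of $n$ with $\dep(\mu)\le k$, then $\cM(k+2g)$ acts trivially on $(\Mor_n)_\mu$.
\end{prop}
\begin{proof}
Depth is invariant under conjugation, so we may prove this for $\cA_n(M)_\mu$. Let $V=\Q e\oplus V_0$, where $V_0$ is even of dimension $k$. We take $e$ to be even if $\mu_1\ge n-k$, and odd otherwise. In the second case $\mu'_1\ge n-k$. Grade by the degree in $V_0$. Filling the first row or the first column of $\mu$ with $e$, and the other boxes with distinct basis vectors of $V_0$, shows that $\mathbb S_\mu(V)$ is nonzero in some $V_0$-degree at most $k$. The group $\Gamma$ preserves the $V_0$-degree on the algebra $\mathsf A=\cA(M)(V)$. So it suffices to show that $\cM(k+2g)$ acts trivially on $\mathsf A$ modulo the ideal of elements of $V_0$-degree greater than $k$.

Let $\mathfrak a_0\subset\mathsf A$ be the ideal of elements of positive $V_0$-degree. If $e$ is even, put $\mathfrak a_1=0$. If $e$ is odd, let $\mathfrak a_1$ be the ideal generated by the classes $\sca{\gamma;e}$. These are odd and span a space of dimension $2g$, so $\mathfrak a_1^{2g+1}=0$. With $\mathfrak a=\mathfrak a_0+\mathfrak a_1$, we have in both cases
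\begin{equation}\label{eq:ideal}
\mathfrak a^{k+2g+1}\subset\mathfrak a_0^{k+1}.
\end{equation}

Consider formal series in the basis letters of $V$ with coefficients in $\mathsf A$, where the letters commute with the coefficients but not with one another. By \eqref{eq:concat},
\[
\rho(\gamma)=\sum_w\sca{\gamma;w}\,w
\]
is a homomorphism from $\pi$ to the group of series with constant term $1$. Modulo $\mathfrak a$, only the words $e^j$ remain. If $e$ is odd, the signed form of \eqref{eq:shuffle} gives $\sca{\gamma;e}\sca{\gamma;e^{2j}}=\sca{\gamma;e^{2j+1}}$, so only even powers remain. In both cases, the reduction of $\rho$ modulo $\mathfrak a$ takes values in series in one letter with even coefficients. Such series commute.

Put $N=[\pi,\pi]$. We have shown that $\rho(N)\equiv1$ modulo $\mathfrak a$. By induction, $\rho(\gamma_jN)\equiv1$ modulo $\mathfrak a^{j+1}$. If $\phi\in\cM(k+2g)$, then \eqref{eq:ideal} gives
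\[
\sca{\phi\gamma;w}\equiv\sca{\gamma;w}\pmod{\mathfrak a_0^{k+1}}
\]
for all $\gamma$ and $w$. These classes generate $\mathsf A$, and the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}
Let $\lambda$ be a partition of $n$ of depth at most $k$. Consider the $\lambda$-component of the cellular chains in Proposition~\ref{prop:BMW}(3). By the Littlewood--Richardson rule, it involves only the $\mu$-components of Moriyama's groups with $\mu\subset\lambda$. These partitions have depth at most $k$. By Proposition~\ref{prop:shallow} and \eqref{eq:duality}, the group $\cM(k+2g)$ acts trivially on $H_i(F_n(M))_\lambda$ for all $i$. Together with Proposition~\ref{prop:magnus}, this settles the case $\cS=M$.

Let $\cS=\Sigma$. The space $(\Delta\cup A)\setminus\Delta\subset\Sigma^n$ is a disjoint union of $n$ copies of $F_{n-1}(\Sigma\setminus\{*\})$, indexed by the label of the point at the base point. The triple $(\Sigma^n,\Delta\cup A,\Delta)$ thus gives a $\Gamma$-equivariant exact sequence
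\[
\bigoplus_{\mu}H_j(\Sigma^{n-1},\Delta\cup A)_\mu\longrightarrow H_j(\Sigma^n,\Delta)_\lambda\longrightarrow H_j(\Sigma^n,\Delta\cup A)_\lambda,
\]
where $\mu$ runs over the partitions obtained from $\lambda$ by removing a box. By the previous paragraph, $\cM(k+2g)$ acts trivially on the two outer terms. It therefore acts on the middle term through an abelian group, and its commutator subgroup acts trivially. By Proposition~\ref{prop:magnus}, the image of this commutator subgroup in $\bG(\Sigma)$ is normal and not solvable. \qed

\section{Abelian covers}\label{sec:covers}

\subsection{Lifting the cell complex}
Let $R\subset\pi$ be a $\Gamma$-invariant normal subgroup, and put $Q=\pi/R$ and $G=Q\wr\fS_n$. In this section homology has integral coefficients. Let $\widetilde M\to M$ be the cover with deck group $Q$. We use tildes for the preimages of subspaces of $M$ and $M^n$. The preimage of $F_n(M)$ in $\widetilde M^n$ is a regular cover of $C_n(M)$ with deck group $G$.

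Let $f$ be a homeomorphism fixing $\del M\cup D$ and representing an element $\phi$ of $\cJ_R(0)$. It has a unique lift $\tilde f$ that fixes the preimage of $\del M\cup D$ pointwise, and this lift commutes with $Q$. The map $\tilde f^{\,n}$ then commutes with $G$, and it defines the action of $\phi$ on $H_*(C_n(M);L)$.

The cells of Proposition~\ref{prop:BMW} lift to a relative cell decomposition of the pair $(\widetilde M^n,\widetilde\Delta\cup\widetilde A')$. Its cellular chain complex $\Ch_*$ is a finite complex of free $\Z[G]$-modules, concentrated in degrees $n$ to $2n$. Poincar\'e--Lefschetz duality on the configuration space of the interior of $M$ gives
\begin{equation}\label{eq:twisted}
H_i(C_n(M);L)\cong H^{2n-i}\big(\Hom_G(\Ch_*,L)\big).
\end{equation}
Let $\tilde\tau$ be the lift of $\tau$ obtained by lifting its homotopy to the identity. The cellular map induced by $\tilde\tau\tilde f$ computes the action of $\phi^{-1}$ on \eqref{eq:twisted}.

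Every lifted cell is a product $\tilde e\times\tilde e'$ of lifts of the factors in Proposition~\ref{prop:BMW}(1). The map $\tilde\tau\tilde f$ stretches each lift of $D$ over the lift of $\overline E$ containing it, and sends everything else to $\widetilde X$. Hence it sends $[\tilde e]\times[\tilde e']$ to $[\tilde e]\times(\tilde\tau\tilde f)_*[\tilde e']$, just as in the base. The classes $[\tilde e']$ with label set $P'$ form a basis of
\[
\widetilde{\Mor}_{P'}=H_{|P'|}(\widetilde X^{P'},\widetilde\Delta\cup\widetilde A).
\]

\begin{lem}\label{lem:twistedMor}
If $\phi\in\cJ_R(i)$ and $|P'|\le i$, then $\tilde\tau\tilde f$ acts trivially on $\widetilde{\Mor}_{P'}$.
\end{lem}
\begin{proof}
Fix a lift $\tilde p_0$ of $p_0$. For $\gamma\in\pi=\pi_1X$ and a word $w=i_1\cdots i_k$, define $\sca{\gamma;w}$ as in Section~\ref{sec:algebra}, using the lift of $\gamma$ that starts at $\tilde p_0$. Here we omit the determinant line, and orient the simplex by the order of $w$. If $\delta\in R$, then $\delta$ lifts to a loop, so
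\[
\sca{\delta\gamma;w}=\sum_{w=uv}\sca{\delta;u}\times\sca{\gamma;v}
\]
for every $\gamma\in\pi$. The proof of Lemma~\ref{lem:unitriangular}, applied to the group $R$, shows that $\sca{\delta;w}=0$ when $\delta\in\gamma_iR$ and $1\le|w|\le i$.

For every $\gamma\in\pi$ we have $\phi(\gamma)=\delta\gamma$ with $\delta\in\gamma_iR$. Hence $\sca{\phi(\gamma);w}=\sca{\gamma;w}$ whenever $|w|\le i$. Up to sign, every $[\tilde e']$ is a $Q^{P'}$-translate of a product of such classes, one for each circle of $X$. The map induced by $\tilde\tau\tilde f$ commutes with products and translations, so it fixes $[\tilde e']$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:covers}}
A cell with $|P'|$ points on $\widetilde X$ has dimension at most $2n-|P'|$. So every cell of dimension $2n-i$ has $|P'|\le i$. By Lemma~\ref{lem:twistedMor}, the cellular map of an element of $\cJ_R(i)$ is the identity on $\Ch_{2n-i}$. By \eqref{eq:twisted}, this element acts trivially on $H_i(C_n(M);L)$.

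Now take $R=[\pi,\pi]$, so that $Q=H_1(M)$. In positive genus we have $H_1(F_n(M))\cong Q^n$, and $H_1(C_n(M))\cong Q\times\Z/2$ for $n\ge2$; see \cite{BGG}. The second group is the abelianisation of $Q\wr\fS_n$. By Shapiro's lemma, the homology of any abelian cover of $F_n(M)$ or $C_n(M)$ therefore has the form $H_*(C_n(M);L)$ for some $G$-module $L$. It vanishes above degree $n$ by \eqref{eq:twisted}, so $\cM(n)$ acts trivially on all of it. This group is not solvable by Proposition~\ref{prop:magnus}. \qed

\medskip
Lemma~\ref{lem:twistedMor} also covers the twisted analogues of Moriyama's groups, which are the Borel--Moore versions of these representations. Moreover, the proof of Proposition~\ref{prop:magnus} shows that if $\cJ_R(1)$ is not contained in $\sca{T}$, then $\cJ_R(n)$ is non-solvable for every $n$. So if $\bG(M)$ is not already detected by $\pi/[R,R]$, then adding points does not give a faithful action, as long as the local system factors through $(\pi/R)\wr\fS_n$.

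\subsection{Some questions}
We end with two questions that our methods leave open.

\begin{question}
For $\phi\in\Gamma\setminus\sca{T}$, let $j$ be maximal with $\phi\in\cJ(j)\sca{T}$. Is the least $k$ in Theorem~\ref{thm:main}(1) bounded by a linear function of $j$?
\end{question}

\begin{question}
The Heisenberg cover of $C_n(M)$ studied in \cite{BPS,DM} records how the points wind around each other, so Theorem~\ref{thm:covers} does not apply to it. Is the action on its homology faithful when $n$ is large compared with $g$?
\end{question}

\end{document}
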